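\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\e{\varepsilon}
\def\a{\alpha}
\def\la{\langle}
\def\ra{\rangle}
\def\E{\mathcal E}
\def\N{\mathcal N}
\def\Lip{\mathrm{Lip}}

\begin{document}

\title[Fractional NLS with critical $L^1$ data]{One-dimensional fractional Schr\"odinger equations with data in the critical $L^1$ space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
i\partial_tu-|\partial_x|^\a u=c_0|u|^2u+c_1u^3+c_2u\bar u^2+c_3\bar u^3
\]
on the line, for $0<\a<1$ and real $c_0$. We prove that small data in $\dot B^{1-\a/2}_{1,1}$ lead to global solutions which obey the linear dispersive estimate and scatter after a phase correction. This space is invariant under scaling and translations, and it is the only homogeneous Besov space for which the estimate can hold. No weights and no additional derivatives are required.
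\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the initial-value problem
\begin{equation}\label{eq}
i\partial_tu-\Lambda u=\N(u):=c_0|u|^2u+c_1u^3+c_2u\bar u^2+c_3\bar u^3,\qquad \Lambda=|\partial_x|^\a,\qquad u(0)=u_0,
\end{equation}
where $x\in\R$, $0<\a<1$, $c_0\in\R$, and $c_1,c_2,c_3\in\mathbb C$. Ionescu and Pusateri \cite{IP} proposed the case $\a=1/2$ as a model for gravity water waves. They proved global existence and modified scattering under a smallness assumption on
\begin{equation}\label{IPnorm}
\|u_0\|_{H^{100}}+\|x\partial_xu_0\|_{L^2}+\|(1+|\xi|)^{10}\widehat{u_0}\|_{L^\infty}.
\end{equation}

The linear flow needs much less. With $P_k$ the Littlewood--Paley projections,
\[
\|e^{-it\Lambda}u_0\|_{L^\infty}\lesssim t^{-1/2}\|u_0\|_X,\qquad \|u_0\|_X:=\sum_{k\in\Z}2^{k(1-\a/2)}\|P_ku_0\|_{L^1}.
\]
Here $X=\dot B^{1-\a/2}_{1,1}\subset\dot H^{(1-\a)/2}\subset L^{2/\a}$. We show that this norm also suffices for \eqref{eq}.

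Call a distributional solution $u\in C([0,T):L^{2/\a})$ \emph{admissible} if $t^{1/2}\|u(t)\|_{L^\infty}$ is locally bounded and tends to $0$ as $t\to0$. We write $\Lambda(\xi)=|\xi|^\a$ and $\widehat g(\xi)=\int e^{-ix\xi}g\,dx$. Fix a real function $\psi\in C_c^\infty(-1/8,1/8)$ with $\psi(0)=\int\psi=1$, and let $\psi_L=L^{-1}\psi(\cdot/L)$.

\begin{theo}\label{main}
Let $0<\a<1$. There is $\bar\e>0$, depending on $\a$ and $c_0,\dots,c_3$, such that the following holds whenever $\|u_0\|_X=\e_0\le\bar\e$.

(i) The problem \eqref{eq} has a unique global admissible solution. It belongs to $C([0,\infty):\dot H^{(1-\a)/2})$ and, with $f(t):=e^{it\Lambda}u(t)$,
\begin{equation}\label{bounds}
\sup_{t>0}\Big[t^{1/2}\|u(t)\|_{L^\infty}+\|u(t)\|_{\dot H^{(1-\a)/2}}+\big\||\xi|^{1-\a/2}\widehat f(t)\big\|_{L^\infty}\Big]\lesssim\e_0.
\end{equation}

(ii) Define
\begin{equation}\label{H}
H(t,\xi):=c_0\int_1^t\Big[2\big(\psi_{\sqrt s}*|u(s)|^2\big)(s\Lambda'(\xi))-\frac{|(\psi_{1/\sqrt s}*\widehat f(s))(\xi)|^2}{2\pi s|\Lambda''(\xi)|}\Big]\,ds.
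\end{equation}
There is $f_\infty\in C(\R\setminus\{0\})$ such that
\begin{equation}\label{scat}
\lim_{t\to\infty}\big\||\xi|^{1-\a/2}\big(e^{iH(t,\xi)}\widehat f(t,\xi)-f_\infty(\xi)\big)\big\|_{L^\infty}=0.
\end{equation}
Moreover $H(t,\xi)/\log t\to c_0|f_\infty(\xi)|^2/(2\pi|\Lambda''(\xi)|)$ for each $\xi\ne0$, and, uniformly in $\xi\neq0$,
\begin{equation}\label{phys}
u(t,t\Lambda'(\xi))=\frac{e^{i\pi/4-i(1-\a)t\Lambda(\xi)-iH(t,\xi)}}{\sqrt{2\pi t|\Lambda''(\xi)|}}f_\infty(\xi)+o(t^{-1/2}).
\end{equation}

(iii) Suppose also that $u_0\in H^s$, $s\ge1$, and $x\partial_xu_0\in L^2$, with no restriction on the size of these norms. Then
\[
\|u(t)\|_{H^s}+\|x\partial_xf(t)\|_{L^2}\le C(u_0,s)(1+t)^{C_s\e_0^2},
\]
and \eqref{scat} holds, with a different limit, if $H$ is replaced by
\begin{equation}\label{H0}
H_0(t,\xi):=\frac{c_0}{2\pi|\Lambda''(\xi)|}\int_1^t|\widehat f(t',\xi)|^2\,\frac{dt'}{t'}.
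\end{equation}
\end{theo}

{\bf Remarks:} (1) Since $\|P_ku_0\|_{L^1}^2\lesssim2^{-k}\|P_ku_0\|_{L^2}(\|u_0\|_{L^2}+\|x\partial_xu_0\|_{L^2})$, we have $\|u_0\|_X\lesssim\|u_0\|_{H^1}+\|x\partial_xu_0\|_{L^2}$. Thus the theorem applies to data that are small in the norm \eqref{IPnorm}. For $\a=1/2$ the coefficient in \eqref{H0} is $2c_0|\xi|^{3/2}/\pi$, as in \cite{IP}. The stronger hypothesis of \cite{IP} also gives a power rate of convergence and a stronger weight in $\xi$, which we do not claim.

(2) The $L^\infty$ bound in \eqref{bounds} fails if $X$ is replaced by any other space $\dot B^s_{r,q}$, $1\le r,q\le\infty$. Indeed, sending the amplitude of the data to zero yields the linear estimate, and scaling forces $s=1/r-\a/2$. Now add $J$ distant translates of a frequency-localized bump, with phases chosen so that their contributions line up at one point at a large time. This gives $J\lesssim J^{1/r}$, so $r=1$. Using instead normalized bumps at $J$ different dyadic frequencies gives $q=1$.

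(3) We do not treat $1<\a<2$. Our analysis of low frequency outputs relies on the fact that high frequencies travel slowly.

\subsection{Previous results on modified scattering}
For the cubic Schr\"odinger equation on the line, modified scattering of small localized solutions goes back to Ozawa \cite{Oz} and Hayashi--Naumkin \cite{HN}. Other proofs were given by Kato--Pusateri \cite{KP} and Ifrim--Tataru \cite{IT1}.

The theorem of \cite{IP} was extended to other orders, for the nonlinearity $|u|^2u$, by Zhang--Zhao \cite{ZZ}, Naumkin \cite{Na}, and Hayashi--Naumkin \cite{HN2}. Saut and Wang \cite{SW} covered all $\a\in(0,2)\setminus\{1\}$ and indicated the extension to the nonlinearity in \eqref{eq}. They assume smallness in $H^{100}$, in a weighted Sobolev space, and in a weighted Fourier--$L^\infty$ space. For smooth dispersion relations and gauge invariant nonlinearities, Ifrim and Tataru \cite{IT2} reduced the regularity considerably, still assuming a weighted $L^2$ bound. In \cite{IT3} they removed localization for defocusing equations with smooth convex symbols. The conclusion there consists of space-time integral bounds rather than pointwise decay.

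Dispersive estimates with linear dependence on the data are known for several equations with short range nonlinearities; see Fan--Killip--Visan--Zhao \cite{FKVZ} and Kowalski \cite{Ko}. We know of no earlier proof in a long range setting that avoids both weights and integrability. For the integrable defocusing cubic equation, Chen \cite{Ch} recently showed that the usual fixed-profile asymptotics can fail for smooth $L^1$ data, and obtained generalized asymptotics for $L^2$ data. This suggests that a more flexible phase, such as \eqref{H}, is needed at our level of generality.

\subsection{Motivation: superpositions of point sources}
An element of $X$ is an absolutely convergent sum of bumps, with arbitrary centers and widths. We represent the solution in the same way, attaching to each center an amplitude that is bounded in $\xi$ and smooth at the wave packet scale. Sources that are very close or very far apart, compared with the packet width, affect each other mainly through a real potential. Substantial new sources are created only while some mutual distance is comparable to the packet width or to the length of the waves. For a given triple this happens on boundedly many dyadic time intervals. The bookkeeping is reminiscent of Glimm's interaction estimates \cite{Gl}.

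To bound the new sources in $L^1$ we use the homogeneity of $\Lambda$. The substitution $\xi=t^{1/(1-\a)}\omega$ removes $t$ from all phase space majorants, and turns integration in time into an average over the output frequency. We also use wave packets in the spirit of \cite{IT1,IT2}, resonance considerations as in \cite{GMS,IP}, and $p$-variation norms as in \cite{KT}.

Section \ref{s2} reduces the theorem to a linear lemma and two propositions, which are proved in sections \ref{s3}, \ref{s4}, and \ref{s6}. Section \ref{s5} contains the main trilinear estimate.

\section{Proof of Theorem \ref{main}}\label{s2}

Let $\varphi_k$ be the symbol of $P_k$, supported in $2^{k-1}\le|\xi|\le2^{k+1}$. We write $g^+=g$ and $g^-=\bar g$, and fix
\[
\theta:=\frac{1+\a}2,\qquad\delta:=\frac{\a(1-\a)}2,\qquad p:=2+\frac2\delta .
\]
Three more constants are chosen in this order: $D$ large, $\eta$ small, and $d_0$ large.

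Let $T_n:=2^{\a n}$ and $I_n:=[T_n,T_{n+1}]$, $n\in\Z$. To the frequency $2^k$ and the interval $I_n$ we attach
\[
N:=\max(1,2^{\a(k+n)/2}),\qquad A:=\min(1,2^{\a(k+n)/2}),\qquad K:=2^{-k}N,\qquad\ell:=KN.
\]
A free wave of frequency $2^k$ issued from a point has length $\ell$ on $I_n$, and consists of $N$ packets of width $K$.

A \emph{source} is a pair $a=(k,y)$ with $k\in\Z$ and $y\in2^{-k}\Z$. Subscripts on $k,y,N,A,K,\ell$ indicate the source in question. Define
\begin{align*}
w_a[g](t,x)&:=2^{-k(1-\a/2)}\int e^{i(x-y)\xi-it\Lambda(\xi)}g(t,\xi)\,d\xi,\\
\E_aF(t,\xi)&:=(2\pi)^{-2}2^{-k\a/2}\varphi_k(\xi)\int e^{iy\zeta+it\Lambda(\zeta)}\widehat F(t,\zeta)\psi(K(\zeta-\xi))\,d\zeta .
\end{align*}
Since $K\ge2^{-k}$, Poisson summation gives
\begin{equation}\label{poisson}
\sum_{y\in2^{-k}\Z}w_a[\E_aF]=P_kF.
\end{equation}

We consider families $V=(V_a)$, where $V_a\in C((0,\infty):C^{20}(\R))$ and $V_a(t,\cdot)$ is supported in $\operatorname{supp}\varphi_k$. We put
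\begin{equation}\label{ansatz}
w_a:=w_a[V_a],\qquad u_k:=\sum_yw_{(k,y)},\qquad u:=\sum_ku_k .
\end{equation}
For a function $g$ on $I_n$ let
\[
\|g\|_Y:=\sup|g|+\sup_{t_0<t_1<\cdots}\Big(\sum_i|g(t_{i+1})-g(t_i)|^p\Big)^{1/p}+\sup_{s\ne t}\frac{|g(t)-g(s)|}{(N|t-s|/T_n)^\theta}.
\]
The size of a source, its roughness, and the total norm are
\begin{gather*}
m(a):=\sup_n\max_{0\le j\le20}\sup_\xi\|(K^{-1}\partial_\xi)^jV_a(\cdot,\xi)\|_Y,\qquad r_n(a):=\max_{1\le j\le20}\sup_{I_n\times\R}|(K^{-1}\partial_\xi)^jV_a|,\\
\|V\|:=\sum_a\Big(m(a)+\sum_{n\ge-k}r_n(a)\Big).
\end{gather*}
Let $\mathcal S_\e$ be the set of families such that $\|V\|\le\e$ and, in the sense of distributions,
\begin{equation}\label{crude}
|(i\partial_t-\Lambda)u_k|\le\e t^{-3/2}\qquad\text{for all }k.
\end{equation}

Two sources with $k_a\ge k_b$ are \emph{close} on $I_n$ if
\[
k_b+n\ge0,\qquad k_a-k_b\le D,\qquad|y_a-y_b|\le\eta\ell_a.
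\]
We set $\chi_{ab}=\chi_{ba}=1$ if $|y_a-y_b|\le K_a$, and $\chi_{ab}=\chi_{ba}=0$ otherwise. A triple is \emph{parallel} if all its pairs are close. For parallel triples let
\[
\kappa(a_1,a_2;a_3):=\chi_{12}\big(1-\tfrac14\chi_{13}-\tfrac14\chi_{23}\big),
\]
and let $\kappa:=0$ for the others. The potential acting on $a$, and the remainder, are
\begin{equation}\label{W}
\begin{split}
W_a(t,\xi)&:=2c_0\sum_{a_1,a_2}\kappa(a_1,a_2;a)\,\big(\psi_{K_a}*(w_{a_1}\overline{w_{a_2}})\big)(t,y_a+t\Lambda'(\xi)),\\
F&:=\N(u)-\sum_aw_a[W_aV_a].
\end{split}
\end{equation}
The sum defining $W_a$ is finite. It is \emph{real}, since $\kappa$ is symmetric in $a_1,a_2$.

\begin{lem}\label{linear}
Assume that $\|V\|\le1$.

(i) We have $\|w_a(t)\|_{L^\infty}\lesssim m(a)\min(2^{k\a/2},t^{-1/2})$ and $\|w_a(t)\|_{\dot H^{(1-\a)/2}}\lesssim m(a)$. Also $\|\la x\ra^{-2}w_a(t)\|_{L^1}\le o(1)m(a)$ as $a$ leaves finite sets, uniformly in $V$ and locally uniformly in $t>0$. These bounds use only the suprema of the functions $(K^{-1}\partial_\xi)^jV_a$.

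(ii) $W_a=0$ on $I_n$ if $n<-k$. There are numbers $\beta_n$ with $\sum\beta_n\lesssim\|V\|^2$ such that, for $t\in I_n$ and $|\xi|\approx2^k$,
\[
|W_a|\lesssim\|V\|^2/t,\qquad|(K^{-1}\partial_\xi)^jW_a|\lesssim_j\beta_n/t\quad(j\ge1).
\]

(iii) Let $\|g\|_{[L]}^2:=\sup_xL^{-1}\int_x^{x+L}|g|^2$. If $L\gtrsim2^{-k}+|s|2^{k(\a-1)}$ then $\|e^{-is\Lambda}P_{\ge k}g\|_{[L]}\lesssim\|g\|_{[L]}$. If $|s|\le1$ then $\|e^{-is\Lambda}g\|_{[1]}\lesssim\|g\|_{[1]}$.
\end{lem}

Let $b=\min(3,1/\a)$. If $u$ is admissible, or is given by \eqref{ansatz} with $\|V\|\le1$, then H\"older's inequality gives, for bounded times,
\begin{equation}\label{zero}
\|\N(u)\|_{L^{2/(\a b)}}\lesssim\|u\|_{L^{2/\a}}^b\|u\|_{L^\infty}^{3-b}\lesssim t^{\lambda-1},\qquad\lambda:=(b-1)/2>0.
\end{equation}
Given $V\in\mathcal S_\e$, we may therefore define $V'=\mathcal TV$ by the linear equations
\begin{equation}\label{ode}
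i\partial_tV_a'=W_aV_a'+\E_aF,\qquad V_a'(0)=\E_au_0,
\end{equation}
where the initial value is computed with $t=0$ and $K=2^{-k}$.

\begin{pro}\label{boot}
If $\e$ is small and $V\in\mathcal S_\e$, then $\|V'\|\le C_*(\e_0+\e^3)$. This remains true with $21$ derivatives in place of $20$ in the norm of $V'$. For every $a$, the function $\exp(i\int_0^tW_a\,ds)V_a'(t)$ converges uniformly in $\xi$ as $t\to\infty$.
\end{pro}

\begin{pro}\label{asym}
If $\e$ is small, $V\in\mathcal S_\e$, and $\mathcal TV=V$, then the function $u$ in \eqref{ansatz} satisfies the conclusions of Theorem \ref{main} (ii).
\end{pro}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1. Existence.} Let $\e=2C_*\e_0$. By \eqref{poisson} and \eqref{ode},
\begin{equation}\label{uk}
(i\partial_t-\Lambda)u_k'=\sum_yw_a[W_aV_a']+P_kF.
\end{equation}
The right-hand side is $O(\e^3t^{-3/2})$ by Lemma \ref{linear} and Proposition \ref{boot}. Hence $\mathcal T$ maps $\mathcal S_\e$ to itself.

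Give the families the Fr\'echet topology in which every $V_a$ converges in $C^{20}$, locally uniformly in $t>0$. The norm $\|V\|$ is lower semicontinuous. By Lemma \ref{linear} (i), convergence of a sequence with $\|V\|\le\e$ implies convergence of $u_k(t)$, $u(t)$, and $F(t)$ in $L^1(\la x\ra^{-2}dx)$. In particular the convex set $\mathcal S_\e$ is closed. Its image is relatively compact, by the bound on the twenty-first derivative, the equation \eqref{ode}, and the Arzel\`a--Ascoli theorem.

Along a convergent sequence, $W_a$ and $\E_aF$ converge pointwise. For small $t$ we have $\E_aF=\E_a\N(u)$, which is dominated by means of \eqref{zero}. Thus $\mathcal T$ is continuous, and it has a fixed point by the Schauder--Tychonoff theorem.

For this fixed point, summing \eqref{uk} over $k$ gives \eqref{eq}. Moreover
\begin{equation}\label{fhat}
\widehat f(t,\xi)=2\pi\sum_a2^{-k(1-\a/2)}e^{-iy\xi}V_a(t,\xi).
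\end{equation}
Lemma \ref{linear} (i) and dominated convergence now give \eqref{bounds}, continuity in time, the initial condition, and admissibility. Part (ii) is Proposition \ref{asym}.

{\bf Step 2. Uniqueness.} Let $u,v$ be admissible solutions with the same data, and set $Q:=\sup_{0<t\le t_0}t^{-\lambda}\|u(t)-v(t)\|_{[1]}$. Duhamel's formula, Lemma \ref{linear} (iii), and \eqref{zero} show that $Q<\infty$, since $2/(\a b)\ge2$. They also give
\[
Q\lesssim\lambda^{-1}Q\sup_{t\le t_0}t\big(\|u(t)\|_{L^\infty}^2+\|v(t)\|_{L^\infty}^2\big).
\]
So $Q=0$ if $t_0$ is small. Gronwall's inequality handles later times.

{\bf Step 3. Localized data.} The standard local $H^s$ solution is admissible, so it coincides with $u$. The inequality $\partial_t\|u\|_{H^s}\lesssim_s\|u\|_{L^\infty}^2\|u\|_{H^s}$ and \eqref{bounds} extend it globally, with the stated bound.

Apply Gronwall's inequality in $L^2$ to the difference between $u$ and the solution $\mu^{\a/2}u(\mu^\a t,\mu x)$, and let $\mu\to1$. This gives $\|(\a t\partial_t+x\partial_x)u\|_{L^2}\lesssim_{u_0}(1+t)^{C\e_0^2}$. Since
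\[
e^{it\Lambda}(\a t\partial_t+x\partial_x)u=\a t\partial_tf+x\partial_xf,\qquad\|t\partial_tf\|_{L^2}\lesssim\e_0^2\|u\|_{L^2},
\]
we obtain $B(t):=\|f\|_{L^2}+\|x\partial_xf\|_{L^2}\lesssim_{u_0}(1+t)^{C\e_0^2}$.

Let $\xi$ range over a compact subset of $\R\setminus\{0\}$. There $\widehat f$ has $C^{1/2}$ norm $O(B)$, and for some $c=c(\a)>0$,
\[
|u(t,t\Lambda'(\xi))|=(2\pi t|\Lambda''(\xi)|)^{-1/2}|\widehat f(t,\xi)|+O(t^{-1/2-c}B).
\]
Indeed, the frequencies comparable to $|\xi|$ give the main term and an error $O(t^{-3/4}B)$, by stationary phase with an $H^1$ amplitude. By Bernstein's inequality or one integration by parts, any other frequency $2^k$ contributes
\[
O\big(B\min\big[2^{k/2},\,t^{-1}2^{-k/2}\min(1,2^{k(1-\a)})\big]\big).
\]
It follows that $\partial_t(H-H_0)$ is integrable in $t$, locally uniformly in $\xi\ne0$. Finally, \eqref{fhat} shows that $|\xi|^{1-\a/2}|\widehat f|$ tends to $0$ as $|\xi|\to0$ or $\infty$, uniformly in $t$. Therefore \eqref{scat} holds with $H_0$.
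\end{proof}

\section{Proof of Lemma \ref{linear}}\label{s3}

The scaling $u\mapsto2^{n\a/2}u(2^{\a n}t,2^nx)$ takes $I_n$ to $I_0$ and $(k,y)$ to $(k+n,2^{-n}y)$. It preserves all the definitions above, so we work on $I_0=[1,2^\a]$. There $K$ and $\ell$ are decreasing functions of $k$. If $k\ge0$ and $|\xi|\approx2^k$, then
\[
|\Lambda(\xi)|\approx N^2,\qquad|\Lambda'(\xi)|\approx\ell,\qquad|\Lambda''(\xi)|\approx K^2.
\]

Let $Q(\xi,\vartheta):=\Lambda(\xi+\vartheta/K)-\Lambda(\xi)-\Lambda'(\xi)\vartheta/K$. Inserting $1=\int K\psi(K(\zeta-\xi))\,d\xi$ in the definition of $w_a$ gives the wave packet decomposition
\begin{equation}\label{packet}
\begin{split}
w_a(t,x)&=A\int e^{i(x-y)\xi-it\Lambda(\xi)}q_{a,\xi}\Big(t,\frac{x-y-t\Lambda'(\xi)}K\Big)K\,d\xi,\\
q_{a,\xi}(t,z)&:=\int e^{iz\vartheta-itQ(\xi,\vartheta)}V_a(t,\xi+\vartheta/K)\psi(\vartheta)\,d\vartheta .
\end{split}
\end{equation}
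Here $2^{k-2}\le|\xi|\le2^{k+2}$. On the support of $\psi$, $Q$ is bounded together with its $\vartheta$ derivatives, so $|\partial_z^jq_{a,\xi}|\lesssim_jm(a)\la z\ra^{-20}$. Similarly, for $j\le21$ and any function $G$,
\begin{equation}\label{test}
(K^{-1}\partial_\xi)^j\E_aG=\frac1{ANK}\int G(t,x)e^{-i(x-y)\xi+it\Lambda(\xi)}\widetilde q\Big(t,\frac{x-y-t\Lambda'(\xi)}K\Big)dx.
\end{equation}
The function $\widetilde q(t,z)$ is smooth in $t$ and Schwartz in $z$, uniformly in all parameters, and has bounded Fourier support in $z$.

We will use repeatedly that
\begin{equation}\label{selfsim}
t\Lambda'(\xi)=\Lambda'(\omega)\qquad\text{if }\xi=t^{1/(1-\a)}\omega .
\end{equation}
Let $O_k$ be the annulus $|\omega|\approx2^k$ that corresponds to $t\in I_0$ and $2^{k-2}\le|\xi|\le2^{k+2}$. Define
\[
\Delta_a(x,\omega):=\Big\la\frac{x-y-\Lambda'(\omega)}K\Big\ra,\qquad\rho_a(x,\omega):=K\mathbf 1_{O_k}(\omega)\Delta_a^{-19},\qquad\rho_a(x):=\int\rho_a(x,\omega)\,d\omega .
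\]
Let $\mathcal R_a:=\{C_1^{-1}\ell\le|x-y|\le C_1\ell\}$, with $C_1=C_1(\a)$ large. Changing variables to $\Lambda'(\omega)$ when $k\ge0$, we obtain
\begin{equation}\label{rho}
\rho_a(x)\lesssim\Big\la\frac{x-y}\ell\Big\ra^{-18}\times\begin{cases}1,&x\in\mathcal R_a,\\N^{-18},&x\notin\mathcal R_a,\end{cases}\qquad|(2^{-k}\partial_x)^jw_a|\lesssim_jAm(a)\rho_a(x).
\end{equation}
This and Plancherel's theorem prove part (i) of Lemma \ref{linear}. For the last assertion there, note that $\ell\to0$ as $k\to\infty$ and $A\to0$ as $k\to-\infty$.

For part (iii), integrate by parts twice in each dyadic piece. The kernel of $e^{-is\Lambda}P_{\ge k}$ is then seen to be $O(2^{-k}|x|^{-2})$ for $|x|\ge CL$. We use this bound for the part of $g$ far from a given interval of length $L$, and $L^2$ boundedness for the rest. For the second statement, observe also that the kernel of $(e^{-is\Lambda}-1)P_k$ has $L^1$ norm $O(2^{k\a})$ when $k\le0$ and $|s|\le1$.

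Part (ii) requires a study of products. After rescaling $I_n$ to $I_0$, define
\[
\Gamma_n(a,b):=\min(A_a,A_b)\sup_x\big(\rho_a(x)\rho_b(x)\big)^{1/2}\lesssim1.
\]
For a triple, let $\Gamma_n$ be the minimum of this quantity over its three pairs.

\begin{lem}\label{overlap}
Let $\sigma>0$. The sum of $\Gamma_n(a,b)^\sigma$, over all $n$ such that $a,b$ are not close on $I_n$, is $O_\sigma(1)$, uniformly in $a,b$. The same is true for non-parallel triples.
\end{lem}

\begin{proof}
Assume $k_a\ge k_b$. For $n<-k_b$ the factor $A_b^\sigma$ is summable. Let $n\ge-k_b$. If $\mathcal R_a\cap\mathcal R_b=\emptyset$ then $\Gamma_n\lesssim N_b^{-1}$, which is summable as well. If these sets meet and the sources are not close, then $|y_a-y_b|\approx\ell_b$. Indeed, either $k_a-k_b>D$, in which case $\ell_a\ll\ell_b$, or else $\eta\ell_a<|y_a-y_b|\lesssim\ell_b\approx\ell_a$. Since $\ell_b$ grows geometrically with $n$, this occurs for $O(1)$ values of $n$.
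\end{proof}

\begin{lem}\label{stat}
Let $t\in I_0$.

(i) Let $k\ge0$ and $|x-y|\approx\ell$. Define $\xi_a$ by $t\Lambda'(\xi_a)=x-y$, and put $S_a:=(x-y)\xi_a-t\Lambda(\xi_a)$ and $v_a:=e^{-iS_a}w_a$. Then
\[
\Big|v_a-e^{i\pi/4}K\Big(\frac{2\pi}{t|\Lambda''(\xi_a)|}\Big)^{1/2}V_a(t,\xi_a)\Big|+\sum_{j=1}^4|(K\partial_x)^jv_a|\lesssim r_0(a)+\frac{m(a)}N .
\]

(ii) Let $a_1,a_2$ be close, $U:=w_{a_1}\overline{w_{a_2}}$, and $\mu:=|y_1-y_2|/K$. If $\mu\lesssim1$ then, for $1\le j\le4$,
\[
|(K\partial_x)^jU|\lesssim\varpi:=m(a_1)m(a_2)(\mu+N^{-1})+r_0(a_1)m(a_2)+m(a_1)r_0(a_2).
\]
If $\mu\gtrsim1$ and $L\approx K$, then $|\psi_L*U|\lesssim m(a_1)m(a_2)/\mu$.
\end{lem}

\begin{proof}
(i) We have $v_a=\int e^{-itQ(\xi_a,\vartheta)}V_a(t,\xi_a+\vartheta/K)\,d\vartheta$. On the support of the integrand, $|\vartheta|\lesssim N$ and
\[
|\partial_\vartheta Q|\approx|\vartheta|,\qquad|\partial_\vartheta^iQ|\lesssim1\quad(i\ge2),\qquad|\partial_\vartheta^i(K^{-1}\partial_\xi)^jQ|\lesssim N^{-1}\la\vartheta\ra^2\quad(j\ge1,\ i\ge0).
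\]
Also $|(K\partial_x)^j(K\xi_a)|\lesssim1$ for $j\ge1$. Therefore, applying between one and four derivatives $K\partial_x$ produces an amplitude bounded by $C(r_0(a)+m(a)/N)\la\vartheta\ra^8$, together with its first ten $\vartheta$ derivatives. Ten integrations by parts in the region $|\vartheta|\ge1$ give the bound on derivatives.

For the value of $v_a$, insert a smooth cutoff to a larger annulus $|\xi|\approx2^k$, and split $V_a(t,\xi_a+\vartheta/K)$ into $V_a(t,\xi_a)$ and the difference. Ordinary stationary phase applies to the first term. The difference is $O(r_0(a)\la\vartheta\ra)$ with its derivatives, and is treated as above.

(ii) We may assume that $N$ is large. Outside $\mathcal R_{a_1}$ the claims follow from \eqref{rho}, since $\mu\lesssim N$. Near $\mathcal R_{a_1}$, the numbers $x-y_1$ and $x-y_2$ have size $\ell$ and the same sign, since $\eta$ is small. There $U=e^{i(S_1-S_2)}v_1\overline{v_2}$. As $\partial_xS_a=\xi_a$,
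\[
|K\partial_x(S_1-S_2)|\approx\mu,\qquad|(K\partial_x)^j(S_1-S_2)|\lesssim\mu\quad(j\ge1).
\]
The first claim now follows from (i), and the second from one integration by parts.
\end{proof}

We can now prove Lemma \ref{linear} (ii). For a parallel triple $(a_1,a_2,a)$ with $\chi_{12}=1$, let
\begin{equation}\label{Utilde}
\widetilde U(t,\xi):=(\psi_{K_a}*U)(t,y_a+t\Lambda'(\xi)).
\end{equation}
Lemma \ref{stat} gives $|\widetilde U|\lesssim m(a_1)m(a_2)$ and $|(K^{-1}\partial_\xi)^j\widetilde U|\lesssim_j\varpi$ for \emph{all} $j\ge1$, since extra derivatives may be placed on $\psi$. Let $\beta_n$ be the sum of the quantities $\varpi$ on $I_n$, over all close pairs with $\chi_{12}=1$. For a fixed pair, $\mu$ and $N^{-1}$ decrease geometrically in $n$ and are $O(1)$ on the relevant intervals. Hence $\sum_n\beta_n\lesssim\|V\|^2$, as claimed.

\section{Proof of Proposition \ref{boot}}\label{s4}

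The proposition is a consequence of the next estimate, which is proved in section \ref{s5}.

\begin{lem}\label{key}
Assume that $V\in\mathcal S_\e$, $\e\le1$, and let
\[
e_n(a):=\max_{0\le j\le21}\sup_\xi\Big\|\int_{T_n}^t(K^{-1}\partial_\xi)^j\E_aF(s,\xi)\,ds\Big\|_Y ,
\]
where the norm is taken on $I_n$. Then $\sum_n\sum_ae_n(a)\lesssim\e^3$.
\end{lem}

Fix $a$. On $I_n$ let $G(t)=\int_{T_n}^t\E_aF$ and $\Theta(t)=\int_{T_n}^tW_a$. The solution of \eqref{ode} is
\begin{equation}\label{solve}
V_a'(t)=e^{-i\Theta(t)}V_a'(T_n)-iG(t)-\int_{T_n}^te^{i\Theta(s)-i\Theta(t)}W_a(s)G(s)\,ds .
\end{equation}
By Lemma \ref{linear} (ii), the last two terms and their first $21$ normalized derivatives are $O(e_n(a))$ in $Y$. With $K$ associated to $I_n$, let
\[
b_n:=\sup_\xi|V'_a(T_n)|,\qquad b_n':=\max_{1\le j\le21}\sup_\xi|(K^{-1}\partial_\xi)^jV_a'(T_n)|.
\]
Since $\Theta$ is real,
\[
b_{n+1}\le b_n+Ce_n(a).
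\]
If $n<-k$, then $W_a=0$ and $K$ does not change, so $b'_{n+1}\le b'_n+e_n(a)$. If $n\ge-k$, then $K$ is multiplied by $2^{\a/2}$ on passing to $I_{n+1}$. Thus, for small $\e$,
\[
b'_{n+1}\le2^{-\a/2}\big[(1+C\beta_n)b_n'+C\beta_nb_n+Ce_n(a)\big]\le2^{-\a/4}b_n'+C\beta_nb_n+Ce_n(a).
\]
Let $m^0(a):=\max_{j\le21}\sup_\xi|(2^k\partial_\xi)^j\E_au_0|$. These inequalities give
\[
\sup_n(b_n+b_n')+\sum_{n\ge-k}b_n'\lesssim m^0(a)+\sum_ne_n(a).
\]
By \eqref{solve}, the $Y$ norms on $I_n$ of $V_a'$ and of its normalized derivatives are $O(b_n+b_n'+e_n(a))$. Its roughness on $I_n$ is $O(b_n'+\beta_nb_n+e_n(a))$. Finally,
\[
m^0(a)\lesssim2^{k(1-\a/2)}\int\la2^k(x-y)\ra^{-2}\sum_{|k'-k|\le2}|P_{k'}u_0(x)|\,dx,
\]
so $\sum_am^0(a)\lesssim\e_0$. This proves the bound on $V'$.

Formula \eqref{solve} also shows that the oscillation of $\exp(i\int_0^tW_a)V_a'$ on $I_n$ is $O(e_n(a))$. This gives the last assertion of the proposition.

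\section{Proof of Lemma \ref{key}}\label{s5}

We expand $F$ as a sum over triples $(a_1,a_2,a_3)$, and abbreviate $w_j=w_{a_j}$, $m_j=m(a_j)$, $\rho_j=\rho_{a_j}$. The coefficients $c_1,c_2,c_3$ produce terms $w_1^{\iota_1}w_2^{\iota_2}w_3^{\iota_3}$ with $\sum\iota_j\in\{3,-1,-3\}$. By the symmetry between $w_1$ and $w_3$, the rest of $F$ is $c_0$ times
\begin{equation}\label{split}
\sum\kappa'\,w_1\overline{w_2}w_3+2\sum\kappa(a_1,a_2;a_3)\big(w_1\overline{w_2}w_3-w_{a_3}[\widetilde UV_{a_3}]\big),
\end{equation}
where $\kappa':=1-\kappa(a_1,a_2;a_3)-\kappa(a_3,a_2;a_1)$ and $\widetilde U$ is given by \eqref{Utilde} with $a=a_3$. Checking the eight possible values of $(\chi_{12},\chi_{32},\chi_{13})$ shows that, for a parallel triple,
\begin{equation}\label{alt}
\kappa'\ne0\quad\Longrightarrow\quad\chi_{12}=\chi_{32}=0\quad\text{or}\quad\chi_{12}+\chi_{32}+\chi_{13}=2 .
\end{equation}

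We rescale $I_n$ to $I_0$. Thus, for a fixed triple, the frequencies $k_j$ below increase by one when $n$ does, and $\Gamma$ stands for $\Gamma_n$. Fix an output frequency $k_0$. For a term $G$ in the expansion of $F$, let $g=(K_0^{-1}\partial_\xi)^j\E_{(k_0,y_0)}G$, and define
\begin{align*}
M_Y&:=\sum_{y_0}\sup\Big\|\int_1^tg\Big\|_Y,&M_\infty&:=\sum_{y_0}\sup\Big\|\int_1^tg\Big\|_{L^\infty_t},\\
M_1&:=\sum_{y_0}\sup\|g\|_{L^1_t},&M_\Lip&:=N_0^{-1}\sum_{y_0}\sup\|g\|_{L^\infty_t}.
\end{align*}
The suprema are over $\xi$ and $j\le21$. We have to sum $M_Y$ over $k_0$, $n$, and all the terms. Clearly $M_\infty\le M_1$. Interpolation and H\"older's inequality in $y_0$ give
\begin{equation}\label{interp}
M_Y\lesssim M_\infty^{1-1/p}M_1^{1/p}+M_\infty^{1-\theta}M_\Lip^\theta,\qquad M_Y\lesssim N_0M_\Lip .
\end{equation}

Put $d:=\max(k_1,k_2,k_3)-k_0$. Only $d\ge-4$ contributes. If $d>d_0$, the term $w_{a_3}[\widetilde UV_{a_3}]$ in \eqref{split} does not contribute, and we only have to consider the products in $\N(u)$. Sections \ref{ss2} and \ref{ss3} treat the cases $d\le d_0$ and $d>d_0$.

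\subsection{Trilinear estimates}
In this subsection $G=w_1^{\iota_1}w_2^{\iota_2}w_3^{\iota_3}$ with arbitrary signs, $m_1=m_2=m_3=1$, and $k_0,k_2,k_3\le k_1+O(1)$.

\begin{lem}\label{easy}
The sum of $M_Y$, over all $n$ and all $k_0\le0$, is $O(1)$. If $k_0>0$ then $M_\Lip\lesssim1$.
\end{lem}

\begin{proof}
If $k_0\le0$, then \eqref{test} and \eqref{rho} give $M_\Lip\lesssim2^{k_0(1-\a/2)}A_1^3\ell_1$. The sum over $k_0\le\min(0,k_1+O(1))$ is $O(2^{-k_1(1-\a)})$ for $k_1\ge0$, and $O(2^{k_1\a})$ for $k_1\le0$. These bounds are summable in $n$.

If $k_0>0$, then $\ell_1\lesssim\ell_0$, so $|g|\lesssim N_0^{-1}\la(y_0-y_1)/\ell_0\ra^{-2}$. An interval of length $\ell_0$ contains about $N_0^2$ points $y_0$, which gives the second claim.
\end{proof}

For the next lemma, define $\widetilde\omega_1$ by $\omega_0=\iota_1\widetilde\omega_1+\iota_2\omega_2+\iota_3\omega_3$. Given $\nu_*\ge1$, let
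\begin{gather*}
\Phi:=\Lambda(\omega_0)-\iota_1\Lambda(\widetilde\omega_1)-\iota_2\Lambda(\omega_2)-\iota_3\Lambda(\omega_3),\\
\nu:=\nu_*+\max_{j=0,2,3}\frac{|\Lambda'(\omega_j)-\Lambda'(\omega_1)|}{K_j},\qquad\Delta:=\max_{j=1,2,3}\Delta_{a_j}(x,\omega_j),\\
\mathcal I_\sigma:=\frac{A_2A_3}{N_0}\int_{\omega_0\in O_{k_0},\ |\widetilde\omega_1-\omega_1|\lesssim1/K_1}\frac{\rho_1(x,\omega_1)\rho_2(x,\omega_2)\rho_3(x,\omega_3)}{\Delta\,\la\Phi/\nu\ra^\sigma}\,d\omega_0\cdots d\omega_3\,dx .
\end{gather*}
We say that an amplitude is \emph{frozen} at scale $h$ if it has been replaced, on each interval of a uniform partition of $I_0$ with step $\approx h$, by its value at the left endpoint.

\begin{lem}\label{collision}
If $k_0>0$ then $M_1\lesssim\mathcal I_0$ and $M_\infty\lesssim\mathcal I_{1/p}$. Moreover $M_\infty\lesssim\mathcal I_\theta$ if, for each $j\in\{1,2,3\}$, either $N_j\le\nu_*$ or $V_{a_j}$ is frozen at a common scale $h\gtrsim1/\nu_*$.
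\end{lem}

\begin{proof}
{\bf Step 1.} We substitute \eqref{packet} in \eqref{test}. Call the output frequency $\xi_0$, and fix the packet frequencies $\xi_1,\xi_2,\xi_3$. Let $x_j(t)=y_j+t\Lambda'(\xi_j)$, $\zeta=\sum\iota_j\xi_j-\xi_0$, and $x=x_1(t)+z$. Up to a unimodular constant, the contribution of these packets to $g$ is
\[
\frac{A_1A_2A_3}{N_0K_0}e^{it\Phi'}\int e^{i\zeta z}Z(t,z)\,dz,\qquad Z:=\widetilde q\Big(t,\frac{z+x_1-x_0}{K_0}\Big)\prod_{j=1}^3q_{a_j,\xi_j}^{\iota_j}\Big(t,\frac{z+x_1-x_j}{K_j}\Big),
\]
where $\Phi'=\Lambda(\xi_0)-\sum\iota_j\Lambda(\xi_j)+\Lambda'(\xi_1)\zeta$. This is then integrated against $\prod_{j=1}^3K_j\,d\xi_j$.

By Fourier support, the contribution vanishes unless $|\zeta|\lesssim1/K_1$. In that case $\Phi'=\Phi(\xi)+O(1)$. This follows from Taylor's formula if $N_1$ is large, and otherwise both phases are bounded. We also have
\[
|Z|\lesssim Z^*:=\prod_{j=0}^3\Big\la\frac{z+x_1-x_j}{K_j}\Big\ra^{-20}.
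\]

{\bf Step 2.} Divide $I_0$ into intervals $J$ of length $\approx1/\nu(\xi)$, refining the freezing partition if there is one. On each $J$ the arguments $(z+x_1-x_j)/K_j$ move by $O(1)$, so $Z^*$ is essentially independent of $t$.

Let $0<\tau\le|J|$. A function $v$ with $p$-variation at most $1$ satisfies
\[
\int_{J\cap(J-\tau)}|v(t+\tau)-v(t)|\,dt\lesssim|J|(\tau/|J|)^{1/p},
\]
by H\"older's inequality along progressions of step $\tau$. Under the last hypothesis of the lemma, the amplitudes satisfy the same bound with the exponent $\theta$, by the H\"older part of the $Y$ norm. We apply this to the $\xi$ derivatives of $V_{a_j}$ in the formula for $q_{a_j,\xi_j}$. With $\sigma=1/p$ or $\sigma=\theta$, respectively, we obtain
\[
\int_{J\cap(J-\tau)}|Z(t+\tau,z)-Z(t,z)|\,dt\lesssim(\tau/|J|)^\sigma\int_JZ^*\,dt.
\]
When $|\Phi'||J|\ge\pi$, translation by $\tau=\pi/|\Phi'|$ changes the sign of $e^{it\Phi'}$. Therefore, in all cases,
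\[
\Big|\int_{J'}e^{it\Phi'}Z\,dt\Big|\lesssim\la\Phi/\nu\ra^{-\sigma}\int_JZ^*\,dt\qquad\text{for every interval }J'\subset J .
\]
For the bound on $M_1$ we simply use $|Z|\lesssim Z^*$, and put $\sigma=0$.

{\bf Step 3.} We sum over $J$, return to the variable $x$, and substitute $\xi_j=t^{1/(1-\a)}\omega_j$ for $0\le j\le3$. The functions $\Phi$ and $\nu$ change by bounded factors. By \eqref{selfsim}, the resulting majorant depends on $t$ only through $\omega_0$. For fixed $\xi_0$ we have $|d\omega_0/dt|\approx2^{k_0}$. Hence the integral in $t$ is bounded by $C2^{-k_0}$ times an integral over $\omega_0\in O_{k_0}$, which no longer depends on $\xi_0$. Finally,
\[
\sum_{y_0}K_0^{-1}\la(x-y_0-\Lambda'(\omega_0))/K_0\ra^{-20}\lesssim2^{k_0}.
\]
The two powers of $2^{k_0}$ cancel, and the lemma follows.
\end{proof}

Let $R:=K_0/K_1\approx2^{d(1-\a/2)}$, and note that $\ell_1/\ell_0\approx2^{-d(1-\a)}$. In $\mathcal I_\sigma$, the variable $\omega_0$ ranges over a set of measure $O(\min(N_0,R)/K_0)$. Also $A_2A_3\int\rho_1\rho_2\rho_3\,dx\lesssim\ell_1\Gamma$. Thus
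\begin{equation}\label{I0}
\mathcal I_0\lesssim\min(N_0,R)\,2^{-d(1-\a)}\,\Gamma,
\end{equation}
even if the factor $\Delta^{-1}$ is omitted. Since $\theta>\a$, and $R^{1-\a}2^{-d(1-\a)}\approx2^{-\delta d}$, we will be able to afford a loss of $R^{1-\theta}$ or $R^{1-\a}$.

\subsection{Comparable output frequency}\label{ss2}
Here $-4\le d\le d_0$.

\begin{lem}\label{bal}
Fix a triple. For each of its terms in $F$, other than the one in the second sum of \eqref{split}, the sum of $M_Y$ over $n$ and over $d\le d_0$ is $O(m_1m_2m_3)$.
\end{lem}

\begin{proof}
Normalize $m_j=1$. By Lemma \ref{easy} we may assume $k_0>0$, and then $M_1+M_\Lip\lesssim1$. By \eqref{interp} it suffices to bound $\sum_nM_\infty^{1-\theta}$. On intervals where the triple is not parallel, this follows from \eqref{I0} and Lemma \ref{overlap}, after relabeling so that $k_1$ is the largest frequency.

Suppose that the triple is parallel. All scales are then comparable, and we take $\nu_*=1$. In the integral $\mathcal I_{1/p}$,
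\begin{equation}\label{vel}
\Lambda'(\omega_i)-\Lambda'(\omega_j)=y_j-y_i+O(\Delta K),\qquad1\le i,j\le3 .
\end{equation}
In particular, if $\Delta\lesssim\eta N$, then $\omega_1,\omega_2,\omega_3$ have the same sign and differ by $O(\eta2^{k_1})$.

{\bf Case 1:} $s:=\sum\iota_j\in\{3,-1,-3\}$. We may assume that $N$ is large. In the region $\Delta\le\eta N$,
\[
\Phi=(|s|^\a-s)\Lambda(\omega_1)+O((\eta+N^{-1})N^2).
\]
Hence $|\Phi|\approx N^2$, while $\nu\lesssim N$. In the complementary region we use the factor $\Delta^{-1}$. This gives $M_\infty\lesssim N^{-1/p}$, which is acceptable.

{\bf Case 2:} the term is $\kappa'w_1\overline{w_2}w_3$. We use \eqref{alt}. Under the second alternative, one of the distances $|y_i-y_j|$ is comparable to $K$, which is possible for only $O(1)$ values of $n$.

Under the first alternative, let $\mu_j=|y_j-y_2|/K$ and $\mu=\min(\mu_1,\mu_3)$, so that $1\lesssim\mu\lesssim\eta N$. We claim that $M_\infty\lesssim\mu^{-1/p}$. This suffices, since $\mu$ decreases geometrically in $n$. We may assume that $\mu$ is large and that $\Delta\le c\mu$, with $c$ small. By \eqref{vel},
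\[
K|\widetilde\omega_1-\omega_2|\approx\mu_1,\qquad K|\omega_3-\omega_2|\approx\mu_3,\qquad\nu\lesssim\max(\mu_1,\mu_3).
\]
Therefore
\[
|\Phi|=\Big|\int_0^{\widetilde\omega_1-\omega_2}\!\!\int_0^{\omega_3-\omega_2}\Lambda''(\omega_2+s+s')\,ds\,ds'\Big|\approx\mu_1\mu_3\gtrsim\mu\nu ,
\]
and the claim follows.
\end{proof}

\begin{lem}\label{comm}
For a term in the second sum of \eqref{split}, and $d\le d_0$, we have $M_Y\lesssim\varpi m_3$. The total contribution of these terms is $O(\e^3)$.
\end{lem}

\begin{proof}
We apply \eqref{packet} to $w_3$ and to $w_{a_3}[\widetilde UV_{a_3}]$. The difference $Uw_3-w_{a_3}[\widetilde UV_{a_3}]$ has the form \eqref{packet}, with $q_{a_3,\xi}$ replaced by
\[
q^*=\big(U(x_\xi+Kz)-\widetilde U(\xi)\big)q_{a_3,\xi}(z)-\int e^{iz\vartheta-itQ}\big(\widetilde U(\xi+\vartheta/K)-\widetilde U(\xi)\big)V_{a_3}(\xi+\vartheta/K)\psi(\vartheta)\,d\vartheta .
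\]
Here $x_\xi=y_3+t\Lambda'(\xi)$, and we have suppressed $t$. By Lemma \ref{stat} (ii), $|\partial_z^jq^*|\lesssim\varpi m_3\la z\ra^{-19}$ for $j\le4$. Substituting in \eqref{test} and integrating by parts four times in $x$, we obtain
\[
|g(t,\xi_0)|\lesssim\frac{\varpi m_3}N\int_{|\xi|\approx2^{k_3}}\la K(\xi-\xi_0)\ra^{-4}\Big\la\frac{x_\xi-y_0-t\Lambda'(\xi_0)}K\Big\ra^{-2}K\,d\xi\lesssim\frac{\varpi m_3}N\Big\la\frac{y_0-y_3}K\Big\ra^{-2}.
\]
The last step uses $|\Lambda'(\xi)-\Lambda'(\xi_0)|\lesssim K^2|\xi-\xi_0|$. Summing over $y_0$ gives $N_0M_\Lip\lesssim\varpi m_3$. The total is therefore $O(\e\sum_n\beta_n)=O(\e^3)$.
\end{proof}

\subsection{Low output frequency}\label{ss3}
The following lemma, together with Lemmas \ref{easy}, \ref{bal}, and \ref{comm}, completes the proof of Lemma \ref{key}.

\begin{lem}\label{low}
The total contribution of the terms with $k_0>0$ and $d>d_0$ is $O(\e^3)$.
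\end{lem}

\begin{proof}
Relabel so that $k_1\ge k_2\ge k_3$. Only $k_2\ge k_1-5$ contributes. Since $N_1$ is large, $\widetilde\omega_1$ is close to $\omega_1$ relative to $2^{k_1}$. We first claim that
\begin{equation}\label{nonres}
|\Phi|\gtrsim N_3^2\qquad\text{if }k_3\ge k_0+D .
\end{equation}
Indeed, $\omega_1':=\widetilde\omega_1-\iota_1\omega_0$ has size $2^{k_1}$, and $|\Lambda(\widetilde\omega_1)-\Lambda(\omega_1')|\le\Lambda(\omega_0)$. The numbers $|\omega_1'|,|\omega_2|,|\omega_3|$ are, in some order, $s\le s'\le s+s'$. Any signed sum of their $\a$-th powers has modulus at least
\[
s^\a+(s')^\a-(s+s')^\a\ge(2-2^\a)s^\a.
\]
Thus $|\Phi|\ge(2-2^\a)s^\a-2\Lambda(\omega_0)$, which proves \eqref{nonres}.

{\bf Case 1:} $k_3\ge k_2-D$ or $\iota_1=\iota_2$. Then $|\Phi|\gtrsim N_1^2$. This follows from \eqref{nonres} if $k_3\ge k_2-D$. Otherwise it holds because $\Lambda(\widetilde\omega_1)+\Lambda(\omega_2)$ dominates the other two terms.

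Take $\nu_*=N_1$, so that $\nu\approx N_1$, and normalize $m_j=1$. Lemma \ref{collision} and \eqref{I0} give
\[
M_\infty\lesssim N_1^{-\theta}N_0^\a R^{1-\a}2^{-d(1-\a)}\lesssim N_1^{\a-\theta}2^{-\delta d},\qquad M_1\lesssim2^d,\qquad M_\Lip\lesssim1.
\]
The exponent $p$ was chosen so that $\delta(1-1/p)-1/p=\delta/2$. Hence \eqref{interp} gives $M_Y\lesssim(N_1^{-1}2^{-d})^c$ for some $c>0$. This is summable in $n$ and $d$.

{\bf Case 2:} $k_3<k_2-D$ and $\iota_1=-\iota_2$. Summing over $y_1$ and $y_2$, we have to consider $u_{k_1}^{\iota_1}u_{k_2}^{\iota_2}w_3^{\iota_3}$. For $k\in\{k_1,k_2\}$ write $u_k=u_k^\flat+u_k^\sharp$, where $u_k^\flat$ is obtained by freezing all the amplitudes at scale $1/N_0$.

\emph{The frozen part.} Consider a single triple with $V_{a_1},V_{a_2}$ frozen and $m_j=1$. Take $\nu_*=\max(N_0,N_3)$. Since $|\omega_1-\omega_2|\lesssim2^{k_0}+2^{k_3}+1/K_1$, we have
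\[
|\Lambda'(\omega_2)-\Lambda'(\omega_1)|/K_2\lesssim K_1|\omega_1-\omega_2|\lesssim\nu_*.
\]
The other two quotients in $\nu$ are $O(N_0)$ and $O(N_3)$. Hence $\nu\approx\nu_*$.

If $k_3\ge k_0+D$, then \eqref{nonres} gives $\la\Phi/\nu\ra^{-\theta}\lesssim N_0^{-\a}$, and we use $N_0^{-\a}\min(N_0,R)\le R^{1-\a}$ in \eqref{I0}.

If $k_3<k_0+D$, then $\nu\approx N_0$. With the other variables fixed,
\[
|\partial_{\omega_0}\Phi|=|\Lambda'(\omega_0)-\Lambda'(\widetilde\omega_1)|\approx\ell_0=N_0K_0 .
\]
The variable $\omega_0$ ranges over at most two intervals of length $O(R/K_0)$, on each of which $\Phi$ is monotone. Therefore $\int\la\Phi/\nu\ra^{-\theta}d\omega_0\lesssim R^{1-\theta}/K_0$.

In both situations $M_\infty\lesssim\mathcal I_\theta\lesssim2^{-\delta d}\Gamma$. The bounds on $M_1$ and $M_\Lip$ are unaffected by freezing, so as in Case 1 we get $M_Y\lesssim(2^{-d}\Gamma)^c$. The triple is never parallel, and Lemma \ref{overlap} applies.

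\emph{The errors.} It remains to treat $(u_{k_1}^\sharp)^{\iota_1}u_{k_2}^{\iota_2}w_3^{\iota_3}$ and $(u_{k_1}^\flat)^{\iota_1}(u_{k_2}^\sharp)^{\iota_2}w_3^{\iota_3}$. We use only the pointwise bounds \eqref{rho} on the factors without $\sharp$, so the two terms are estimated in the same way. We consider the first.

On an interval of the partition with left endpoint $t_J$,
\[
u_{k_1}^\sharp(t)=-i\int_{t_J}^te^{-i(t-s)\Lambda}(i\partial_s-\Lambda)u_{k_1}(s)\,ds .
\]
Since $\ell_1/N_0\le K_0$, Lemma \ref{linear} (iii) and \eqref{crude} give $\|u^\sharp_{k_1}(t)\|_{[K_0]}\lesssim\e/N_0$. Let $G=(u_{k_1}^\sharp)^{\iota_1}w_2^{\iota_2}w_3^{\iota_3}$, with $m_2=m_3=1$. By \eqref{test} and the Cauchy--Schwarz inequality,
\[
|g(t)|\lesssim\frac\e{N_0^2}P(t)^{1/2},\qquad P(t):=\frac1{K_0}\int(A_3\rho_2\rho_3)^2(x)\Big\la\frac{x-y_0-t\Lambda'(\xi_0)}{K_0}\Big\ra^{-20}dx .
\]
We have $P\lesssim\la(y_0-y_2)/\ell_0\ra^{-12}$. Since $|\Lambda'(\xi_0)|\approx\ell_0$, we also have
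\[
\int_{I_0}P\,dt\lesssim\ell_0^{-1}\int(A_3\rho_2\rho_3)^2dx\lesssim2^{-d(1-\a)}\Gamma(a_2,a_3).
\]
We take the geometric mean of these bounds and sum over $y_0$. This gives
\[
M_1\lesssim\e\big(2^{-d(1-\a)}\Gamma(a_2,a_3)\big)^{1/4},\qquad M_\Lip\lesssim\e.
\]
The sources $a_2,a_3$ are never close, and $k_1=k_2+O(1)$. By \eqref{interp} and Lemma \ref{overlap}, the sum over $k_1,k_0,n$ is $O(\e m_2m_3)$. Summing over $a_2,a_3$ finishes the proof.
\end{proof}

\section{Proof of Proposition \ref{asym}}\label{s6}

{\bf Step 1.} We show that, for every source $a=(k,y)$,
\begin{equation}\label{compare}
\int_1^\infty\sup_{\xi\in\operatorname{supp}\varphi_k}|W_a(t,\xi)-\partial_tH(t,\xi)|\,dt<\infty .
\end{equation}
In this step constants may depend on $a$. Let $t\in I_n$ with $n$ large, so that $K\approx N\approx\sqrt t$, and put $x_*=t\Lambda'(\xi)$. We write $\simeq$ for equality up to an error bounded by $\epsilon_n/t$, uniformly in $\xi$, with $\sum\epsilon_n<\infty$. Let $\Pi_n$ be the set of pairs for which $(a_1,a_2,a)$ is parallel, and let $U_{12}=w_{a_1}\overline{w_{a_2}}$.

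Within distance $\sqrt t$ of $x_*$, the rescaled majorant $\rho_a$ is bounded below. Hence $|U_{12}|\lesssim t^{-1}m(a_1)m(a_2)\Gamma_n(a_1,a_2,a)$ there. By Lemma \ref{overlap}, the pairs outside $\Pi_n$ are negligible. Using both estimates in Lemma \ref{stat} (ii), we obtain
\begin{equation}\label{c1}
\begin{split}
(\psi_{\sqrt t}*|u|^2)(x_*)&\simeq\sum_{\Pi_n}\chi_{12}U_{12}(x_*),\\
W_a&\simeq c_0\sum_{\Pi_n}\chi_{12}\big(2-\tfrac12\chi_{1a}-\tfrac12\chi_{2a}\big)U_{12}(x_*).
\end{split}
\end{equation}

Now consider a source $b$ with $|k_b-k|\le D$, and let $f_b:=2\pi2^{-k_b(1-\a/2)}e^{-iy_b\xi}V_b$ be its term in \eqref{fhat}. If $|y_b|>\sqrt t$, one integration by parts gives $|\psi_{1/\sqrt t}*f_b|\lesssim m(b)\sqrt t/|y_b|$. If $|y_b|\le\sqrt t$, then
\[
\xi_b(t,x_*)=\xi+O(|y_b|/t),\qquad S_b(t,x_*)=x_*\xi-t\Lambda(\xi)-y_b\xi+O(y_b^2/t).
\]
Thus Lemma \ref{stat} (i) gives
\begin{equation}\label{c2}
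|\psi_{1/\sqrt t}*f_b-f_b|+\Big|\sqrt t\,w_b(t,x_*)-\frac{e^{i(x_*\xi-t\Lambda(\xi)+\pi/4)}}{\sqrt{2\pi|\Lambda''(\xi)|}}f_b\Big|\lesssim r_n(b)+m(b)\frac{1+|y_b|}{\sqrt t}.
\end{equation}
All these errors are summable in $n$ and $b$. Consequently,
\[
\frac{|\psi_{1/\sqrt t}*\widehat f|^2}{2\pi t|\Lambda''(\xi)|}\simeq\sum_{\Pi_n}\mathbf 1_{\{|y_1|,|y_2|\le\sqrt t\}}U_{12}(x_*).
\]
Together with \eqref{c1}, this shows that $\partial_tH$ is given, up to negligible errors, by the same sum as $W_a$ with the coefficient $2\chi_{12}-\mathbf 1_{\{|y_1|,|y_2|\le\sqrt t\}}$.

The two coefficients are both equal to $1$ if $|y_1|,|y_2|\ll\sqrt t$. They are both $2\chi_{12}$ if $|y_1|,|y_2|\gg\sqrt t$, and both $0$ if one of $|y_1|,|y_2|$ is much smaller than $\sqrt t$ and the other much larger. For each pair this leaves $O(1)$ exceptional intervals, which proves \eqref{compare}.

{\bf Step 2.} By \eqref{compare} and Proposition \ref{boot}, every function $e^{iH}V_a$ converges uniformly as $t\to\infty$. Since $\sum m(a)<\infty$, formula \eqref{fhat} gives \eqref{scat}, with a limit that is continuous away from the origin.

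For each fixed $b$ we have $r_n(b)\to0$. By \eqref{c2} and \eqref{rho},
\[
\sqrt t\,w_b(t,t\Lambda'(\xi))-\frac{e^{i\pi/4-i(1-\a)t\Lambda(\xi)}}{\sqrt{2\pi|\Lambda''(\xi)|}}f_b(t,\xi)\longrightarrow0
\]
uniformly in $\xi\ne0$. Both terms are $O(m(b))$, with an absolute constant, so we may sum over $b$. This proves \eqref{phys}.

Similarly $\psi_{1/\sqrt t}*\widehat f-\widehat f\to0$ at each $\xi\ne0$. Inserting this and \eqref{phys} in \eqref{H}, we find that $t\partial_tH\to c_0|f_\infty|^2/(2\pi|\Lambda''|)$. This gives the stated limit of $H/\log t$, and completes the proof.

\end{document}
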